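# Asynchronous Schwarz methods for finite and virtual elements without a discrete maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the overlapping Schwarz method for scalar elliptic problems, run asynchronously, with no damping and no bound on the delays. Its convergence theory has so far relied on M-matrices or H-matrices. We prove convergence for conforming discretizations of any fixed order, with bounded measurable coefficients and no angle condition on the mesh. The overlap must contain a fixed number of element layers, independent of the mesh size and of the number of subdomains. Examples show that the rate we obtain is sharp, and that the method converges in cases where the classical criterion of Chazan and Miranker fails.

## 1. Introduction

On large parallel machines, processors running an iterative solver spend much of their time waiting for one another. Asynchronous iterations remove the waiting, since each processor updates its unknowns with whatever data it last received [5, 8, 14]. The overlapping Schwarz method, in the restricted form of [7], is well suited to this mode of execution and has been implemented at scale [17].

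Here we ask whether such an iteration converges for a standard Galerkin discretization of an elliptic problem. At the continuous level, Schwarz methods converge by the maximum principle [22]. The discrete theory reproduces this argument through the signs of the matrix entries, and covers M-matrices and H-matrices [13, 14, 15, 27]. This includes linear elements for isotropic diffusion on non-obtuse meshes. In general it excludes higher order elements, obtuse meshes, anisotropic coefficients and virtual elements.

For symmetric positive definite matrices, the asynchronous results of [3, 28] require bounded delays, together with damping or a random order of the updates. The analysis of optimized Schwarz methods in [23] concerns the continuous problem on strips. Energy arguments do not apply directly, because the undamped restricted method need not contract the energy norm even when it is run synchronously [18]. To our knowledge, convergence under arbitrary delays has remained open outside the monotone setting.

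The obstacle is not only technical. If single entries may be delayed independently, an iteration with matrix $T$ converges for all schedules if and only if the spectral radius of $|T|$ is less than one [8]. We will see that this criterion can fail for the Laplacian, however many layers the overlap contains.

We prove that the method nevertheless converges, provided that each message between two subdomains is read as a whole. More precisely, let $\delta$, $H$ and $h$ be the overlap, the subdomain size and the mesh size. If $\delta\ge Lh$, with $L$ a fixed constant, then after $p$ generations of updates the error is bounded by
$$C\exp(-c\,\delta H\,p)$$
times the initial error, for every schedule. See Theorem 4.3.

Our assumptions on the discretization follow the analysis of FETI-DP for virtual elements by Bertoluzza, Pennacchio and Prada [4]. Their basis functions are not known, so they work only with a Riesz basis property of the degrees of freedom, inverse inequalities, and the elementwise equivalence of the discrete and continuous energies. From these facts they show that an operation on the degrees of freedom can be estimated like multiplication by a cut-off function, at a logarithmic cost near a set of codimension two. Lemma 2.2 is an estimate of a similar kind. To dispense with the signs of the matrix entries, we show that, on scales larger than $h$, discrete solutions behave like solutions of a scalar elliptic equation. This allows us to construct a cone of positive discrete solutions which every local solve preserves exactly.

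Several other ingredients are borrowed. The compactness method is that of Avellaneda and Lin [2], and Lemma 3.1 is a discrete form of the div–curl argument of Murat and Tartar [25]. Self-improving almost positivity appears in the work of De Silva and Savin [10]. Nested invariant sets are the classical tool for asynchronous iterations [5]. Positivity of finite element Green's functions, and its failure, are studied in [12, 21].

Section 2 describes the discretization and Section 3 collects some bounds for discrete solutions. The iteration and the main theorem are presented in Section 4, and the proof is given in Section 5. Section 6 discusses sharpness on three test problems.

## 2. The discretization

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set, scaled to have diameter one. The model problem is
$$-\nabla\cdot(\mathsf A\nabla u)=b\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
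where $\mathsf A$ is measurable, bounded and uniformly elliptic. It need not be symmetric. We write $\|\cdot\|_{0,K}$, $|\cdot|_{1,K}$ and $\|\cdot\|_{1,K}$ for the $L^2$ norm, the $H^1$ seminorm and the $H^1$ norm on $K$.

### The space and the bilinear form

Let $\overline\Omega$ be tessellated by finitely many closed elements $K$. Let $V_h\subset H^1(\Omega)\cap C(\overline\Omega)$ contain the constants and have a basis $\{\varphi_\nu\}_{\nu\in\mathcal N}$. We write
$$v=\sum_\nu v_\nu\varphi_\nu,\qquad 1=\sum_\nu e_\nu\varphi_\nu,\qquad |v|_\infty=\max_\nu|v_\nu|.$$
The set $\mathcal N_K$ consists of the indices for which $\varphi_\nu\not\equiv0$ on $K$, and $\mathcal N_0$ of those for which $\varphi_\nu\in H^1_0(\Omega)$. For $I\subset\mathcal N_0$ we set $V(I)=\operatorname{span}\{\varphi_\nu:\nu\in I\}$ and $v^I=\sum_{\nu\in I}v_\nu\varphi_\nu$. Functions in $V_h^0=V(\mathcal N_0)$ are extended by zero to $\mathbb R^d$.

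The discrete bilinear form is a sum $a=\sum_Ka_K$, and $u_h\in V_h^0$ solves $a(u_h,v)=b_h(v)$ for all $v\in V_h^0$.

**Assumption 2.1.** There exist $h>0$, $\gamma\in(0,1)$ and nodes $x_\nu\in\overline\Omega$ such that the following hold for all $K$ and all $u,v\in V_h$.

1. We have $|K|\ge\gamma h^d$ and $K\subset B(x_\nu,h)$ for $\nu\in\mathcal N_K$. The mean $\bar v_K$ of $v$ on $K$ satisfies $\|v-\bar v_K\|_{0,K}\le\gamma^{-1}h|v|_{1,K}$.
2. The inverse inequalities and the Riesz basis property hold:
$$\gamma\big(\|v\|_{L^\infty(K)}+h^{1-d/2}|v|_{1,K}\big)\le\max_{\nu\in\mathcal N_K}|v_\nu|\le\gamma^{-1}h^{-d/2}\|v\|_{0,K}.$$
3. We have $|a_K(u,v)|\le\gamma^{-1}|u|_{1,K}|v|_{1,K}$ and $a_K(v,v)\ge\gamma|v|_{1,K}^2$.

By scaling, Lagrange elements of any fixed degree on a quasi-uniform shape regular mesh satisfy the assumption. For virtual elements, item 3 is the usual stability requirement, and bounds of the type of item 2 are proved in [4, 6, 9].

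We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on $d$ and $\gamma$. We fix $C_0\ge1$ such that
$$C_0^{-1}\|v\|_{L^\infty(K)}\le\max_{\nu\in\mathcal N_K}|v_\nu|\le C_0\|v\|_{L^\infty(K)}.\tag{2.1}$$
In particular $|e_\nu|\le C_0$. Assumption 2.1 is invariant under translations and under the dilation $x\mapsto x/r$, if $a$ is multiplied by $r^{2-d}$ and $h$ is replaced by $h/r$.

### Weighting the degrees of freedom

For a Lipschitz function $\zeta$ we define
$$\zeta\odot v=\sum_\nu\zeta(x_\nu)v_\nu\varphi_\nu .$$
Choose a point $x_K$ in each element, and let $X^K_k(x)=(x-x_K)_k$. The *flux* of $u\in V_h$ is the piecewise constant vector field
$$\sigma(u)|_K=|K|^{-1}\big(a_K(u,X_k^K\odot1)\big)_{k=1}^d .$$

**Lemma 2.2.** *For $u,v\in V_h$ we have $\|\sigma(u)\|_{0,K}\lesssim|u|_{1,K}$ and*
$$\|\zeta\odot v-\zeta(x_K)v\|_{0,K}+h\,|\zeta\odot v-\zeta(x_K)v|_{1,K}\lesssim h\,\|\nabla\zeta\|_{L^\infty(B(x_K,h))}\|v\|_{0,K}.\tag{2.2}$$
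*If $\zeta$ is smooth, then*
$$\Big|a_K(u,\zeta\odot v)-\zeta(x_K)a_K(u,v)-\int_Kv\,\sigma(u)\cdot\nabla\zeta\Big|\lesssim h\|\zeta\|_{C^2}|u|_{1,K}\|v\|_{1,K}.\tag{2.3}$$

*Proof.* The degrees of freedom of $\zeta\odot v-\zeta(x_K)v$ are $(\zeta(x_\nu)-\zeta(x_K))v_\nu$, so (2.2) follows from item 2. Taking $\zeta=X_k^K$ and $v=1$ gives the bound on the flux.

Next consider
$$w=\zeta\odot v-\zeta(x_K)v-\bar v_K\sum_k\partial_k\zeta(x_K)\,X^K_k\odot1 .$$
For $\nu\in\mathcal N_K$, Taylor's formula gives
$$w_\nu=(\zeta(x_\nu)-\zeta(x_K))(v-\bar v_K)_\nu+\bar v_Ke_\nu\,O(h^2\|\zeta\|_{C^2}).$$
Items 1 and 2 then yield $|w|_{1,K}\lesssim h\|\zeta\|_{C^2}\|v\|_{1,K}$. This proves (2.3) with $\nabla\zeta(x_K)$ in place of $\nabla\zeta$. The difference between the two integrals obeys the same bound. ∎

## 3. Some bounds for discrete solutions

Hölder estimates for finite elements are proved in [1, 11] under sign conditions. Weak maximum principles for the Laplacian are proved in [20, 26] on polygons and convex polyhedra. We need both kinds of estimate under Assumption 2.1 alone, so we include proofs. We write $B_r=B(0,r)$.

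An open set $D$ has a *thick complement* if $B(z,r)\setminus D$ contains a ball of radius $\gamma r$ for all $z\notin D$ and $r>0$. Throughout this section, $\Omega$ and $D\subset\Omega$ have thick complements, and $\ell(x)=\operatorname{dist}(x,\mathbb R^d\setminus D)$. The index set $I$ is *adapted* to $D$, which means that
$$\{\nu\in\mathcal N_0:B(x_\nu,h)\cap\Omega\subset D\}\subset I\subset\{\nu\in\mathcal N_0:B(x_\nu,h)\cap D\ne\emptyset\}.$$
Indices outside $I$ are called *constrained*.

A function $u\in V(I)$ vanishes at distance $2h$ or more from $D$. For $\tau\ge4h/\gamma$ and any set $Q$, the Poincaré inequality on balls of radius $2\tau$ therefore gives
$$\int_{Q\cap\{\ell\le\tau\}}u^2\lesssim\tau^2\int_{Q+B_{2\tau}}|\nabla u|^2 .\tag{3.1}$$
The same bound holds for all $\tau>0$ if $u\in H^1(\mathbb R^d)$ vanishes outside $D$.

Given a sequence $D_n$ of such sets, a subsequence of $\min(1,\ell_n)$ converges locally uniformly to a function $\ell$. We call $U=\{\ell>0\}$ the *limit domain*. It has a thick complement, and each of its compact subsets lies in $D_n$ for large $n$.

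### The continuous estimates

We use two classical facts about weak solutions of $-\nabla\cdot(\mathsf B\nabla u)=f$, with $\mathsf B$ measurable and uniformly elliptic. See [16, Chapter 8] and [19, Chapter 3].

**(E1)** Let $U$ have a thick complement. Let $u\in H^1(B_1)$ solve the equation with $f=0$ in $U\cap B_1$, and suppose that $\zeta u\in H_0^1(U)$ for all $\zeta\in C_c^\infty(B_1)$. Then $\operatorname{osc}_{B_\theta}u\le C\theta^{\alpha_0}\|u\|_{0,B_1}$ for $\theta\le1/2$, with $\alpha_0\in(0,1)$.

**(E2)** Let $u\ge0$ be a solution in $B_{4\rho}$, where $f\ge0$ and $\sup f\le3\inf f$. Then
$$\sup_{B_\rho}u+\rho^2\sup f\le C\inf_{B_\rho}u .$$

The usual Harnack inequality has $\rho^2\sup f$ on the right. To move it to the left, test with $\zeta^2/(u+t)$ and let $t\downarrow0$, which gives $\int_{B_\rho}f/u\le C\rho^{d-2}$. Then apply Jensen's inequality and the weak Harnack inequality for the supersolution $u$.

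### Limits of discrete solutions

**Lemma 3.1.** *Consider a sequence of discretizations with the same $\gamma$ and with $h_n\to0$, whose domains eventually contain each compact subset of an open set $U$. Let $u_n\in V_{h_n}$, and suppose that $u_n\rightharpoonup u$ in $H^1_{\rm loc}(U)$ and $f_n\rightharpoonup f$ in $L^2_{\rm loc}(U)$. Assume that, for each compact $Q\subset U$,*
$$\Big|a(u_n,v)-\int f_nv\Big|\le o(1)\,|v|_{1,U}$$
*uniformly over the $v\in V_{h_n}$ supported in $Q$. Then $-\nabla\cdot(\mathsf B\nabla u)=f$ in $U$, for some measurable $\mathsf B$ whose ellipticity bounds depend only on $d$ and $\gamma$.*

*Proof.* Along a subsequence, $\sigma(u_n)\rightharpoonup\sigma$ in $L^2_{\rm loc}(U)$. Let $\zeta\in C_c^\infty(U)$. By (2.2), the functions $\zeta\odot1$ and $\zeta\odot u_n$ are bounded in $H^1$, and they converge in $L^2$ to $\zeta$ and $\zeta u$.

Taking $v=1$ in (2.3) gives $\int\sigma\cdot\nabla\zeta=\int f\zeta$. Taking $v=u_n$ then gives
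$$\lim_n\sum_K\zeta(x_K)a_K(u_n,u_n)=\int f\zeta u-\int u\,\sigma\cdot\nabla\zeta=\int\zeta\,\sigma\cdot\nabla u .$$
We have $|u_n|_{1,K}^2+\|\sigma(u_n)\|_{0,K}^2\lesssim a_K(u_n,u_n)$. Weak lower semicontinuity, applied for every $\zeta\ge0$, shows that
$$|\nabla u|^2+|\sigma|^2\lesssim\sigma\cdot\nabla u\quad\text{a.e.}$$
Where $\nabla u=0$, set $\mathsf B=\mathrm{Id}$. Elsewhere, set
$$\mathsf B=\frac{\sigma\sigma^T}{\sigma\cdot\nabla u}+\mathrm{Id}-\frac{\nabla u\nabla u^T}{|\nabla u|^2}.$$
This matrix is bounded and uniformly elliptic, and $\mathsf B\nabla u=\sigma$. ∎

### Hölder continuity

**Lemma 3.2.** *There exists $\alpha>0$ with the following property. Let $x\in\mathbb R^d$, $r\ge32h$ and $u\in V(I)$. Assume that*
$$|a(u,v)|\le Fs^{d/2}|v|_{1,\Omega}\tag{3.2}$$
*for every $v\in V(I)$ supported in a ball of radius $s\ge h$ contained in $B(x,r)$. Then, for $h\le\rho\le r/4$,*
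$$r^{1-d/2}|u|_{1,B(x,3r/4)}+\sup_{B(x,r/4)}|u|+\Big(\frac r\rho\Big)^\alpha\operatorname*{osc}_{B(x,\rho)}u\lesssim r^{-d/2}\|u\|_{0,B(x,r)}+rF .$$

A bounded source $f$ satisfies (3.2) with $F\lesssim r\sup|f|$. The lemma also applies, through $u^I$, to any $u\in V_h$ whose constrained degrees of freedom with nodes in $B(x,r+h)$ vanish.

*Proof.* Take $0\le\zeta\le1$, equal to one on $B(x,3r/4+2h)$, supported in $B(x,r-2h)$, and with $|\nabla\zeta|\lesssim1/r$. On $B(x_K,h)$ we have $|\nabla\zeta^2|\lesssim(\zeta(x_K)+h/r)/r$. By (2.2) and the inverse inequality,
$$a_K(u,\zeta^2\odot u)\ge\tfrac\gamma2\zeta(x_K)^2|u|_{1,K}^2-Cr^{-2}\|u\|_{0,K}^2,$$
$$|\zeta^2\odot u|_{1,K}\lesssim\zeta(x_K)|u|_{1,K}+r^{-1}\|u\|_{0,K}.$$
Summing over the elements contained in $B(x,r)$ and using (3.2) bounds the first term.

Let $E(s)=s^{-d/2}\min_c\|u-c\|_{0,B(y,s)}$, where $B(y,s)\subset B(x,r)$. Set $\alpha=\alpha_0/2$. We claim that there are $\theta\le1/16$ and $L_0$ such that
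$$E(\theta s)\le\theta^\alpha\max\{E(s),L_0sF\}\qquad\text{whenever }s\ge L_0h.\tag{3.3}$$
Fix $\theta$ and suppose that (3.3) fails for $L_0=n$, $n=1,2,\dots$ After normalization we have $y=0$, $s=1$, $h_n\to0$, $F_n\to0$, $E_n(1)\le1$ and $E_n(\theta)>\theta^\alpha$. Along a subsequence, one of two cases occurs.

If $B_{1/2}\subset D_n$, we subtract the mean of $u_n$. The energy bound shows that the sequence is bounded in $H^1(B_{1/8})$.

Otherwise $u_n$ vanishes on a ball of radius $\gamma/4$ in $B_1$. Hence $\|u_n\|_{0,B_1}\lesssim1$, and $u_n$ is bounded in $H^1(B_{3/4})$. By (3.1), a weak limit $u$ satisfies $\int_{B_{1/2}\cap\{\ell\le\tau\}}u^2\lesssim\tau^2$ for small $\tau$. For $\zeta\in C_c^\infty(B_{1/2})$, the functions $\zeta u\min\{1,(\ell/\tau-1)_+\}$ are therefore bounded in $H^1_0(U)$, and they tend to $\zeta u$ in $L^2$ as $\tau\to0$. Thus $\zeta u\in H^1_0(U)$.

In both cases Lemma 3.1 and (E1) apply to the limit in $B_{1/8}$, and give $\lim E_n(\theta)\le C\theta^{\alpha_0}$. This is a contradiction if $\theta$ was chosen small, which proves (3.3).

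Iterating (3.3), for $y\in B(x,r/4)$ and $h\le s\le r/2$ we obtain
$$E(s)\lesssim(s/r)^\alpha\big(r^{-d/2}\|u\|_{0,B(x,r)}+rF\big).$$
Moreover, $u(y)$ differs from the mean of $u$ on $B(y,2h)$ by at most $CE(2h)$. This follows from Assumption 2.1 if $y\in\overline\Omega$, and from the thickness of the complement otherwise. Telescoping the means over dyadic radii completes the proof. ∎

In particular, a locally bounded sequence of discrete solutions with $h_n\to0$ and locally bounded sources has a subsequence that converges in the limit domain, locally uniformly and weakly in $H^1_{\rm loc}$.

### A weak maximum principle

For $g\in V_h$, let $\mathcal Hg$ be defined by $\mathcal Hg-g\in V(I)$ and $a(\mathcal Hg,v)=0$ for all $v\in V(I)$.

**Lemma 3.3.** *There is a constant $C_w\ge1$ such that $|\mathcal Hg|_\infty\le C_w\max_{\nu\notin I}|g_\nu|$.*

*Proof.* Let the maximum on the right be one, and let $u=(\mathcal Hg)^I$. Then $u$ satisfies (3.2) with $F\lesssim1/h$, and it satisfies the homogeneous equation at distance more than $4h$ from the complement of $D$.

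Suppose that $\|u_n\|_{L^\infty}\to\infty$ along a sequence of such problems. Choose $L_n\to\infty$ with $L_n/\|u_n\|_{L^\infty}\to0$, and rescale so that $h_n=1/L_n$. Fix $\Lambda>1$, and let $t_n$ be the least number such that, for both signs,
$$t_n\pm u_n(y)\le\Lambda\,(t_n\pm u_n(x))\qquad\text{whenever }|x-y|\le1 .$$
Taking $x=y$ shows that $t_n\ge\|u_n\|_{L^\infty}$. Equality is attained, and we may assume that this happens for the plus sign, with $x=0$ and $y=y_n$. Let $w_n=t_n+u_n$. Then $w_n(0)>0$, since otherwise $w_n$ would vanish identically.

Suppose that $\ell_n(0)\ge6$ along a subsequence. The functions $w_n/w_n(0)$ lie between $0$ and $\Lambda^6$ on $B_6$, so a subsequence converges to a nonnegative solution there. By (E2), $\Lambda\le C$.

Suppose instead that $\ell_n(0)<6$. The functions $u_n/t_n$ are bounded by one and satisfy (3.2) with $F_n\to0$. By Lemma 3.2 there is a fixed $\tau>0$ such that $w_n\ge t_n/2$ on $\{\ell_n\le2\tau\}$ for large $n$. If the origin is not in this set, we pass to the limit in $B(0,\ell_n(0))$ and apply (E2) along a radius that reaches the set. In either case $\liminf w_n(0)/t_n\ge c>0$. Since $w_n(y_n)\le2t_n$, we get $\Lambda\le2/c$.

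The constants $C$ and $c$ do not depend on $\Lambda$, so a large $\Lambda$ gives a contradiction. ∎

**Corollary 3.4.** *There is a constant $C_*\ge1$ with the following property. Let $v\in V_h$ satisfy $a(v,w)=\int fw$ for all $w\in V(I)$. For $z\in\partial D$ and $h\le\rho\le r$,*
$$\sup_{B(z,\rho)\cap\overline\Omega}|v|\le C_*\Big[\max_{\nu\notin I,\ x_\nu\in B(z,r)}|v_\nu|+\Big(\frac\rho r\Big)^\alpha\Big(\sup_{B(z,r)\cap\overline\Omega}|v|+r^2\sup_{B(z,r)}|f|\Big)\Big].\tag{3.4}$$

*Proof.* The bound is trivial if $\rho\ge\gamma r/64$. Otherwise, let $g$ retain only the degrees of freedom of $v$ that appear in the maximum. Lemma 3.3 bounds $\mathcal Hg$. Lemma 3.2 applies to $(v-\mathcal Hg)^I$ on $B(z,r/2)$, and this function has a zero in $B(z,3\rho/\gamma)$. Adding the two bounds gives (3.4). ∎

## 4. Asynchronous domain decomposition

### 4.1. The subdomain decomposition

Let $\Omega_1,\dots,\Omega_N\subset\Omega$ be disjoint open sets, called *cores*, whose closures cover $\overline\Omega$. Let $D_i\subset\Omega$ be the overlapping subdomains, and let $\Gamma=\bigcup_i\partial D_i$.

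**Assumption 4.1.** There exist $0<\delta\le H\le1$ such that the following hold.

1. *Overlap.* The set $D_i$ contains $\{x\in\Omega:\operatorname{dist}(x,\Omega_i)<\delta\}$.
2. *Regularity.* The sets $\Omega$ and $D_i$ have thick complements, and each $D_i$ is a uniform domain. That is, any $x,y\in D_i$ are joined by a curve of length at most $|x-y|/\gamma$, each point of which has distance from $\partial D_i$ at least $\gamma$ times its arclength to the nearer endpoint.
3. *Size of the interface.* For all $x$ and $0<s\le r\le H$,
$$|\{y\in B(x,r):\operatorname{dist}(y,\Gamma)<s\}|\le\gamma^{-1}sr^{d-1}.$$
4. *Junctions of codimension two.* There is a closed set $\Sigma_i$ such that, for all $x$ and $s>0$,
$$|\{y\in B(x,\delta):\operatorname{dist}(y,\Sigma_i)<s\}|\le\gamma^{-1}s^2\delta^{d-2}.$$
For $z\in\partial D_i$, the ball with center $z$ and radius $\gamma\min\{\delta,\operatorname{dist}(z,\Sigma_i)\}$ meets at most one core.
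5. *Transversality.* If $z\in\partial D_i\cap\Omega$ and $\operatorname{dist}(z,\Omega_j)\le\gamma\delta$, there is $z'\in\partial D_i$ with $|z-z'|\le\delta/\gamma$ and $B(z',\gamma\delta)\subset\Omega_j$.

**Remark 4.2.** The basic example is a box divided into cubes of side $H$, each enlarged by $\delta\le H/4$ on every side and intersected with $\Omega$. Here $\Sigma_i$ consists of the intersections of the hyperplanes bounding $D_i$ with the hyperplanes that separate the cores and are orthogonal to them. The point $z'$ is found by moving $z$ within its face of $D_i$ until it is at depth $\delta/2$ in $\Omega_j$. The constant $\gamma$ is independent of $\delta$, $H$ and $N$.

Up to the values of the constants, Assumption 4.1 is invariant under bi-Lipschitz maps of $\mathbb R^d$. It therefore also covers curved and nonconvex configurations. The subdomains need not be unions of elements.

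We partition $\mathcal N_0$ into sets $J_i$ such that $\operatorname{dist}(x_\nu,\Omega_i)\le h$ for $\nu\in J_i$. For each $i$ we choose a set $I_i$ adapted to $D_i$, and we let $\mathcal H_i$ be the corresponding operator $\mathcal H$. If $\delta\ge2h$, then $J_i\subset I_i$. We write $R_iv=v^{J_i}$.

### 4.2. The iteration

Processor $i$ owns the degrees of freedom in $J_i$. Given $g\in V_h^0$, it computes the function $\mathcal S_ig\in g+V(I_i)$ such that
$$a(\mathcal S_ig,v)=b_h(v)\qquad\text{for all }v\in V(I_i),$$
and it keeps $R_i\mathcal S_ig$. This depends only on the blocks $R_jg$ with $j\in\mathcal P_i$, where $\mathcal P_i$ is the set of those $j$ for which some index in $J_j\setminus I_i$ shares an element with an index in $I_i$.

A *schedule* specifies, for each $n\ge1$, a set $\mathcal U_n$ of active processors and times $0\le\tau_{ij}(n)\le n-1$. Starting from any $u^0\in V^0_h$, we set
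$$R_iu^n=\begin{cases}R_i\mathcal S_i\Big(\sum_{j\in\mathcal P_i}R_ju^{\tau_{ij}(n)}\Big),&i\in\mathcal U_n,\\ R_iu^{n-1},&i\notin\mathcal U_n.\end{cases}\tag{4.1}$$
Data from different neighbors may have different ages, and messages may be lost or arrive out of order. All the entries that one update reads from one neighbor have the same age.

The *generation* of a block is defined by $p_i(0)=0$ and
$$p_i(n)=\begin{cases}1+\min_{j\in\mathcal P_i}p_j(\tau_{ij}(n)),&i\in\mathcal U_n,\\ p_i(n-1),&i\notin\mathcal U_n.\end{cases}$$
The standard requirement on a schedule is that every processor is active infinitely often and that $\tau_{ij}(n)\to\infty$. Induction on $p$ then shows that $p_i(n)\ge p$ for all large $n$, so $p_i(n)\to\infty$.

The synchronous schedule gives the restricted additive Schwarz method. In that case $p_i(n)\ge n$, and the error is propagated by $T=\sum_iR_i\mathcal H_i$.

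### 4.3. The main theorem

**Theorem 4.3.** *Let Assumptions 2.1 and 4.1 hold. There are positive constants $L$, $C$ and $c$, depending only on $d$ and $\gamma$, with the following property. If $\delta\ge Lh$, then for every schedule, every initial guess, and all $i$ and $n$,*
$$\max_{\nu\in J_i}|(u^n-u_h)_\nu|\le C\,e^{-c\,\delta H\,p_i(n)}\,|u^0-u_h|_\infty .\tag{4.2}$$
*In particular, $u^n\to u_h$ whenever every processor is active infinitely often and $\tau_{ij}(n)\to\infty$.*

**Remark 4.4.** Suppose that every processor is active at least once in any $B$ consecutive steps, and that $n-\tau_{ij}(n)\le B$. Then $p_i(n)\ge\lfloor n/(2B)\rfloor$, so $O\big(B(\delta H)^{-1}\log(2/\epsilon)\big)$ steps reduce the error by a factor $\epsilon$.

**Remark 4.5.** The threshold $L$ is obtained by compactness, and we have no numerical value for it. Through $\gamma$ it depends on the polynomial degree and on the contrast of the coefficient. Section 6.3 shows that the latter dependence cannot be removed. The theorem does not address systems, graded meshes, coarse corrections, or partitions that violate Assumption 4.1.

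## 5. Proof of Theorem 4.3

### 5.1. A one-sided bound on a single subdomain

In this subsection we rescale so that $\delta=1$. We drop the index $i$ from $D_i$, $I_i$ and $\Sigma_i$, and we write $D^\eta=\{\ell\ge\eta\}$. The source $f$ is a positive function on $\mathbb R^d$ such that
$$f(y)\le e^{|x-y|}f(x)\qquad\text{for all }x,y.$$

The domain $D$ is uniform and $\operatorname{diam}D\gtrsim1$. Following the curves of Assumption 4.1 gives two facts.

**(U1)** For $x\in\overline D$ and $0<s\le1$, there is a point of $D^{c_1s}$ within distance $s$ of $x$, where $c_1\gtrsim1$.

**(U2)** Two points of $D^s$, $s\le1$, at distance at most $R$ are joined by a chain of $O(R+\log(2/s))$ balls $B(q,\min\{1,\ell(q)\}/8)$, each meeting the next, with $\ell(q)\gtrsim s$.

Chains of this kind pass to a limit domain $U$. Let $v\ge0$ solve an equation as in Lemma 3.1 in $U$, with a source $f$ as above or with $f=0$. If $x$ and $y$ are limits of points of $D_n^s$ at distance at most $R$, then (E2) gives
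$$v(y)+f(x)\le C_R\,s^{-\beta}v(x).\tag{5.1}$$
Here $\beta$ depends only on $d$ and $\gamma$, while $C_R$ also depends on $R$.

We say that $v\in V_h$ is *flat at level $c\ge0$* on a ball $B$ if
$$|v_\nu-ce_\nu|\le\frac c{4C_*}\qquad\text{for all constrained }\nu\text{ with }x_\nu\in B.$$

**Definition 5.1.** A function $v\in V_h$ is *$(\kappa,M)$-admissible* if there is a bounded function $m:\partial D\to(0,\infty)$ such that the following hold for every $z\in\partial D$.

- (i) We have $|v_\nu|\le m(z)$ for all constrained $\nu$ with $x_\nu\in B(z,\kappa)$.
- (ii) If $s(z)=M^{-1}\min\{1,\operatorname{dist}(z,\Sigma)\}$ is at least $h$, then $v$ is flat on $B(z,s(z))$ at a level $c\le m(z)$.
- (iii) There is $z'\in\partial D$ with $|z-z'|\le M$ such that $v$ is flat on $B(z',1/M)$ at a level $c\in[m(z)/M,m(z)]$.

Admissibility concerns only the constrained degrees of freedom, and it is preserved when $M$ increases. It allows jumps of arbitrary size across $\Sigma$. Such jumps will arise from neighbors whose data have different ages.

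**Lemma 5.2.** *For each $\kappa\in(0,1)$ there exist $\eta\in(0,\kappa/2]$ and $\Lambda\ge3$ with the following property. For each $M$ there is $h_0>0$ such that, if $h\le h_0$, every $(\kappa,M)$-admissible $v$ with $a(v,w)=\int fw$ for all $w\in V(I)$ satisfies*
$$v(y)+f(x)\le\Lambda v(x)\qquad\text{for all }x,y\in D^\eta\text{ with }|x-y|\le3.\tag{5.2}$$

It is essential that $\eta$ and $\Lambda$ do not depend on $M$. We will choose $\eta\le c_1$. Then (5.2) implies
$$v(x)\ge f(x)/\Lambda>0,\qquad v(y)\le\Lambda^{1+|x-y|/\gamma}v(x)\qquad\text{for all }x,y\in D^\eta.\tag{5.3}$$
For the second bound, take points at arclength distance at most one along the curve from $x$ to $y$, and move the intermediate ones into $D^\eta$ by (U1).

*Proof.* Let $C_H\ge1$ be the constant in (5.1) for $R=3$. Set
$$\Lambda=4C_H\eta^{-\beta},\qquad\mu=\gamma^{-1}\log\Lambda .$$
Fix $P\ge2$ such that $C_*(2/P)^\alpha\le1/8$. Since $\eta\mu\to0$ as $\eta\to0$, we can choose $\eta\le c_1$ so small that
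$$P\eta\le\kappa/2,\qquad e^{2P\eta\mu}\le4,$$
and so that $\eta\mu$ is below a threshold, depending only on $d$ and $\gamma$, that appears in Step 3. We may assume that $M\ge\max\{2/\kappa,C_0\}$.

Along with (5.2) we consider the inequality
$$m(z)\le\Lambda'v(x)\qquad\text{for all }z\in\partial D,\ x\in D^\eta\text{ with }|x-z|\le1,\tag{5.4}$$
where $\Lambda'>C_0$ will be fixed in Step 4.

*Step 1: reduction to a self-improving property.* We will prove the following claim: if $h$ is small and (5.2), (5.4) hold, then they also hold with $\Lambda/2$ and $\Lambda'/2$.

To see that this suffices, observe that for $t\ge0$ the function $v+t$ solves the same equation and is admissible, with $m+C_0t$ in place of $m$. The set of $t\ge0$ for which $v+t$ satisfies (5.2) and (5.4) is closed and contains all large $t$. Let $t_0$ be its minimum. By (5.3), $v+t_0$ has a positive minimum on $D^\eta$. If $t_0>0$, the claim would therefore show that slightly smaller values of $t$ also belong to the set. Hence $t_0=0$.

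*Step 2: a growth bound.* Assume (5.2) and (5.4). Place the origin at a point of $D^\eta$, and divide $v$, $f$ and $m$ by $v(0)$. Let $\omega(y)=e^{\mu|y|}$. We write $C_\eta$ for constants that depend on $\eta$ but not on $\Lambda'$. By (5.3), (5.4) and (U1),
$$v\le\Lambda\omega\ \text{ on }D^\eta,\qquad f\le\Lambda\omega\ \text{ on }\mathbb R^d,\qquad m\le C_\eta\Lambda'\omega\ \text{ on }\partial D.$$
Let $S$ be the supremum of $|v|/\omega$ over the layer $\{y\in\overline\Omega:\operatorname{dist}(y,\partial D)\le\eta\}$. For $y$ in the layer, apply (3.4) at a nearest point $z\in\partial D$, with $\rho=2\eta$ and $r=P\eta$.

A point of $B(z,r)\cap\overline\Omega$ lies in the layer, or in $D^\eta$, or at distance more than $\eta$ from $D$. In the last case $|v|\le C_0m(z)$ at that point, by (i) and (2.1), provided that $2h<\eta$. We obtain
$$S\le C_\eta\Lambda'+\tfrac18e^{2P\eta\mu}S\le C_\eta\Lambda'+\tfrac12S .$$
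Consequently,
$$|v(y)|\le C_\eta\Lambda'\omega(y)\qquad\text{for }y\in\overline\Omega,\ \operatorname{dist}(y,D)\le\kappa/2.\tag{5.5}$$
Now suppose that $v$ is flat at level $c$ on $B(z,s)$, with $z\in\partial D$ and $s\le\kappa/2$. Applying (3.4) to $v-c$ gives
$$\sup_{B(z,\rho)\cap\overline\Omega}|v-c|\le\frac c4+C_\eta\Big(\frac\rho s\Big)^\alpha\big(c+\Lambda'\omega(z)\big),\qquad h\le\rho\le s.\tag{5.6}$$

*Step 3: limits are nonnegative.* Suppose that the claim of Step 1 fails along a sequence of problems with $h_n\to0$. Place the origin at the point $x$ where an improved inequality fails, and normalize as in Step 2. We pass to a subsequence along which the following hold.

- The domains have a limit $U$, and $f_n\to f$ locally uniformly.
- The functions $\min\{1,\operatorname{dist}(\cdot,\Sigma_n)\}$ converge locally uniformly to $\min\{1,\operatorname{dist}(\cdot,\Sigma)\}$ for a closed set $\Sigma$. By Fatou's lemma, $\Sigma$ satisfies the volume bound of Assumption 4.1(4).
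- The functions $v_n$ converge locally uniformly in $U$ to a solution of $-\nabla\cdot(\mathsf B\nabla v)=f$. This follows from (5.5) and Lemmas 3.1 and 3.2.

The limit satisfies $v(0)=1$ and $|v|\le C_\eta\Lambda'\omega$, and $v\ge0$ on $\{\ell>\eta\}$. Each $z\in\partial U\setminus\Sigma$ is a limit of points $z_n\in\partial D_n$ for which $s(z_n)$ is bounded away from zero. By (ii) and (5.6),
$$\liminf_{y\to z}v(y)\ge0 .$$

For $t>0$, let $w=(-v-t)_+$, extended by zero outside $U$. It vanishes near each point of $\partial U\setminus\Sigma$, and also on $\{\ell>\eta\}$. If $\psi$ is Lipschitz with compact support in $\mathbb R^d\setminus\Sigma$, then $\psi^2w$ has compact support in $U$ and is a valid test function. Since $f\ge0$, testing gives $\int|\nabla(\psi w)|^2\lesssim\int w^2|\nabla\psi|^2$. By (3.1),
$$\int\psi^2w^2\lesssim\eta^2\int w^2|\nabla\psi|^2 .$$
Take $\psi=e^{-2\mu|y|}\chi$. Since $\eta\mu$ is small, the term in which the derivative falls on the exponential can be absorbed on the left. This leaves
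$$\int e^{-4\mu|y|}\chi^2w^2\le C_\eta(\Lambda')^2\int e^{-2\mu|y|}|\nabla\chi|^2.\tag{5.7}$$

Let $\Theta_k$ vanish where $\operatorname{dist}(y,\Sigma)\le e^{-2k}$, equal one where $\operatorname{dist}(y,\Sigma)\ge e^{-k}$, and be affine in $\log\operatorname{dist}(y,\Sigma)$ in between. By the volume bound, each of the $k$ shells $e^{-j-1}\le\operatorname{dist}(y,\Sigma)<e^{-j}$ contributes at most $Ck^{-2}$ to the energy of $\Theta_k$ on a unit ball. That energy is therefore at most $C/k$.

With $\chi=\Theta_k\min\{1,(k-|y|)_+\}$, the right-hand side of (5.7) tends to zero as $k\to\infty$, and $\chi\to1$ almost everywhere. Hence $w=0$. Since $t$ was arbitrary, $v\ge0$ in $U$.

*Step 4: the contradiction.* Suppose first that the improved form of (5.2) fails for infinitely many $n$. There are then $y_n\in D_n^\eta$ with $|y_n|\le3$ and $v_n(y_n)+f_n(0)>\Lambda/2$. By (5.1), the left-hand side has upper limit at most $\Lambda/4$, which is impossible.

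Suppose next that $m_n(z_n)>\Lambda'/2$ for some $z_n\in\partial D_n$ with $|z_n|\le1$. By (iii), $v_n$ is flat on $B(z_n',1/M)$ at a level $c_n>\Lambda'/(2M)$, and $|z_n'|\le M+1$. Since $\Lambda'\le2Mc_n$, inequality (5.6) gives
$$v_n\ge c_n/2\qquad\text{on }B(z_n',\rho)\cap\overline\Omega_n,$$
for a radius $\rho$ that depends on $\eta$ and $M$ but not on $\Lambda'$. By (U1), this ball contains a point of $D_n^{c_1\rho/2}$. Applying (5.1) between the origin and the limit of these points yields
$$\frac{\Lambda'}{4M}\le C(\eta,M).$$
We fix $\Lambda'$ so large that this is false. The claim follows, and with it the lemma. ∎

### 5.2. A barrier

We return for a moment to the original scale. Let
$$f(x)=\delta^{-2}e^{-\operatorname{dist}(x,\Gamma)/\delta},$$
and let $\phi\in V_h^0$ solve $a(\phi,v)=\int fv$ for all $v\in V_h^0$.

**Lemma 5.3.** *We have $\|\phi\|_{L^\infty}\le\Phi$, where $1\le\Phi\lesssim(\delta H)^{-1}$.*

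*Proof.* For $r\le H$, Assumption 4.1(3) gives
$$\int_{B(x,r)}f=\delta^{-2}\int_0^\infty e^{-t}\,|\{y\in B(x,r):\operatorname{dist}(y,\Gamma)<t\delta\}|\,dt\lesssim\delta^{-1}r^{d-1}.$$
We cover larger balls by balls of radius $H$. Since $\operatorname{diam}\Omega=1$, this shows that $\int_{B(x,r)\cap\Omega}f\lesssim(\delta H)^{-1}r^{d-1}$ for all $r$.

A measure $\lambda$ with $\lambda(B(x,r))\le Fr^{d-1}$ for all balls satisfies $\int|v|\,d\lambda\le C_dF\|\nabla v\|_{L^1}$ for compactly supported $v$ [24, §1.4]. Thus $\phi$ satisfies (3.2) with $F\lesssim(\delta H)^{-1}$. Testing with $\phi$ gives $\|\phi\|_{0,\Omega}\lesssim F$. We conclude by Lemma 3.2, with $D=\Omega$ and $r=32$. ∎

### 5.3. Nested invariant sets

We rescale again so that $\delta=1$. Then $f=e^{-\operatorname{dist}(\cdot,\Gamma)}$, and $\phi$ keeps its values. Set
$$C_1=4C_0C_w,\qquad\epsilon_0=\frac1{16C_*},\qquad k_*=16C_*C_0\Phi .$$

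Suppose that $u\in V_h^0$ satisfies $u=\mathcal H_ju$ and $|u|_\infty\le C_1k$. Let $x\in\overline\Omega$ be a point with $\operatorname{dist}(x,\Omega_j)\le1/2$. For small $h$, the discrete homogeneous equation holds for all test functions in $V_h^0$ supported in $B(x,1/4)$. Lemma 3.2, with $D=\Omega$, therefore gives
$$|u(x)|\le C_2\,k\,(\operatorname{dist}(x,\partial\Omega)+h)^\alpha.\tag{5.8}$$

Fix $\kappa\le\gamma/8$ such that $C_0C_2(4\kappa)^\alpha\le\epsilon_0$. Let $\eta$ and $\Lambda$ be given by Lemma 5.2, and set $\epsilon=1/(6\Lambda)$. All these constants depend only on $d$ and $\gamma$. In what follows, $h$ is small compared with them.

Let $\mathcal C_j(k)$ be the set of those $u\in V_h^0$ that have at least one of the following two properties.

- **(S)** $|u|_\infty\le\epsilon_0k$.
- **(H)** $u=\mathcal H_ju$, $|u|_\infty\le C_1k$, and both functions $k+\phi\pm u$ satisfy (5.2) on $D_j^\eta$.

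Adding a positive constant preserves (5.2), so $\mathcal C_j(k)$ increases with $k$. Every element of $\mathcal C_j(k)$ satisfies $|u|_\infty\le C_1k$.

**Lemma 5.4.** *There is $L$ such that, if $h\le1/L$, $k\ge k_*$ and $u_j\in\mathcal C_j(k)$ for all $j$, then*
$$\mathcal H_i\Big(\sum_jR_ju_j\Big)\in\mathcal C_i(k-\epsilon)\qquad\text{for all }i.$$

*Proof.* Let $g=\sum_jR_ju_j$. We verify (H) for $\mathcal H_ig$. Note that $k-\epsilon\ge k/2$.

*The size.* Let $u_j$ have property (H), and let $x\in\overline\Omega$ be within distance $1/2$ of $\Omega_j$. If $\operatorname{dist}(x,\partial\Omega)\le\eta$, then $|u_j(x)|\le k$ by (5.8). Otherwise $x\in D_j^\eta$, and the positivity of $k+\phi\pm u_j$ gives $|u_j(x)|\le k+\Phi\le2k$. Hence $|R_ju_j|_\infty\le2C_0k$, a bound which is obvious in case (S). By Lemma 3.3,
$$|\mathcal H_ig|_\infty\le2C_0C_wk\le C_1(k-\epsilon).$$

*The positivity.* Fix a sign, and set
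$$w=k-\epsilon+\phi\pm g,\qquad w_j=k-\epsilon+\phi\pm u_j .$$
The degrees of freedom of $w$ and $w_j$ agree on $J_j$ and outside $\mathcal N_0$. The function $k-\epsilon+\phi\pm\mathcal H_ig$ solves the equation with source $f$ on $V(I_i)$, and it has the same constrained degrees of freedom as $w$. By Lemma 5.2, it remains to show that $w$ is $(\kappa,M)$-admissible on $D_i$, with $M$ depending only on $d$ and $\gamma$. Let $z\in\partial D_i$.

Assume first that $\operatorname{dist}(z,\partial\Omega)\le2\kappa$. For nodes in $B(z,\kappa)$ we have $|g_\nu|\le\epsilon_0k$, by (S) or by (5.8) and (2.1). We also have $|\phi|_\infty\le C_0\Phi\le\epsilon_0k$. Since $2\epsilon_0k\le(k-\epsilon)/(4C_*)$, the function $w$ is flat at level $k-\epsilon$ on $B(z,\kappa)$. Properties (i)–(iii) hold with $m(z)=(C_0+1)k$ and $z'=z$, if $M$ is large.

Assume now that $\operatorname{dist}(z,\partial\Omega)>2\kappa$. The nodes in $B(z,\kappa)$ belong to blocks $J_j$ with $\operatorname{dist}(z,\Omega_j)\le\kappa+h$. For each such $j$, let $z_j'$ be given by Assumption 4.1(5). We claim that there are numbers $c_j>0$ and a constant $M_1$ such that:

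- (a) $|(w_j)_\nu|\le M_1c_j$ for all nodes in $B(z,\kappa)$;
- (b) for $q=z$ and for $q=z_j'$, the function $w_j$ is flat on $B(q,1/M_1)$ at a level in $[c_j/M_1,M_1c_j]$.

In case (S), $w_j$ is flat everywhere at level $k-\epsilon$, and we take $c_j=k$.

In case (H), both balls $B(q,3\kappa/2)$ are contained in $D_j^\eta$. On these balls $1/3\le f\le1$, because $q\in\Gamma$. Applying (5.3) to $w_j+\epsilon$ gives $w_j+\epsilon\ge2\epsilon$ there, and so
$$\epsilon\le w_j\le w_j+\epsilon\le2w_j .$$
By (5.3) again, the values of $w_j$ on the two balls are comparable to $c_j=w_j(z)$, with constants depending only on $d$ and $\gamma$. This proves (a). Since $f\lesssim c_j$, Lemma 3.2 shows that the oscillation of $w_j$ on $B(q,2s)$ is at most $Cs^\alpha w_j(q)$, for $h\le s\le\kappa/8$. Taking $s$ small and using (2.1) proves (b), at level $w_j(q)$.

We now set $m(z)=M_1\max_jc_j$, and we take $M$ large compared with $M_1^2$ and $1/\gamma$. Property (i) follows from (a).

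For (ii), suppose that $s(z)\ge h$. By Assumption 4.1(4), the ball $B(z,3s(z))$ meets a single core $\Omega_j$. Hence $w$ and $w_j$ have the same degrees of freedom in $B(z,s(z))$, and (b) applies with $q=z$.

For (iii), choose the index $j$ with the largest $c_j$. Since $B(z_j',\gamma)\subset\Omega_j$, all nodes in $B(z_j',1/M)$ belong to $J_j$, and (b) applies with $q=z_j'$.

Thus $w$ is admissible. Choosing $L$ so large that $1/L\le h_0$ and that the smallness conditions on $h$ hold completes the proof. ∎

### 5.4. Conclusion

We associate with each block a function $\xi_i^n\in V_h^0$. We set $\xi_i^0=u^0-u_h$ and
$$\xi_i^n=\begin{cases}\mathcal H_i\Big(\sum_{j\in\mathcal P_i}R_j\xi_j^{\tau_{ij}(n)}\Big),&i\in\mathcal U_n,\\ \xi_i^{n-1},&i\notin\mathcal U_n.\end{cases}$$
By (4.1), $R_i\xi_i^n=R_i(u^n-u_h)$. The zero function belongs to every $\mathcal C_j(k)$, so Lemma 5.4 also applies to sums over $\mathcal P_i$.

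Set
$$k_0=\frac{4C_1k_*}{\epsilon_0},\qquad p_*=\Big\lceil\frac{k_0-2k_*}\epsilon\Big\rceil .$$
Then $k_*\le k_0-p_*\epsilon\le2k_*$. By Lemma 5.3, $p_*\lesssim(\delta H)^{-1}$ in the original scale. By linearity we may assume that $|u^0-u_h|_\infty=\epsilon_0k_0$. We claim that, for integers $q\ge0$ and $0\le p\le p_*$,
$$p_i(n)\ge qp_*+p\quad\Longrightarrow\quad2^q\xi_i^n\in\mathcal C_i(k_0-p\epsilon).\tag{5.9}$$

For $q=p=0$ we use induction on $n$. The initial blocks have property (S), and Lemma 5.4 shows that each update remains in $\mathcal C_i(k_0-\epsilon)\subset\mathcal C_i(k_0)$.

A block of generation at least $qp_*+p+1$ is computed from blocks of generation at least $qp_*+p$. Lemma 5.4 therefore takes (5.9) from $(q,p)$ to $(q,p+1)$.

Finally, (5.9) for $(q,p_*)$ gives $|2^{q+1}\xi_i^n|_\infty\le4C_1k_*=\epsilon_0k_0$. This is property (S), and it proves (5.9) for $(q+1,0)$.

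From (5.9) we obtain
$$|\xi_i^n|_\infty\le\frac{C_1}{\epsilon_0}\,2^{-\lfloor p_i(n)/p_*\rfloor}\,|u^0-u_h|_\infty ,$$
which implies (4.2). ∎

## 6. Three test problems

All three problems are two-dimensional and are treated analytically. We write $\operatorname{spr}$ for the spectral radius.

### 6.1. The rate is sharp

Consider the Laplacian on the unit square, with linear elements giving the five-point scheme. Use the decomposition of Remark 4.2, with $N\ge4$ and with subdomain boundaries on mesh lines. Let $I_i$ consist of the nodes in $D_i$. Then $T$ has nonnegative entries, and its nonzero columns correspond to nodes in $\mathcal B=\Gamma\cap\Omega$.

The grid function $s=\sin\pi x_1\sin\pi x_2$ satisfies $-\Delta_hs=\lambda s$ with $\lambda\le2\pi^2$. On $J_j$ we have $Ts=s-\lambda\psi_j$, where $-\Delta_h\psi_j=s$ in $D_j$ and $\psi_j=0$ on $\partial D_j$.

A node of $\mathcal B\cap J_j$ is within distance $2\delta$ of a side of $D_j$ interior to $\Omega$. By symmetry we may assume that this side is vertical. Let $(a,a')$ be the horizontal extent of $D_j$. The maximum principle gives
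$$\psi_j(x)\le\tfrac12(x_1-a)(a'-x_1)\sin\pi x_2\,\max_{a\le t\le a'}\sin\pi t .$$
At the node in question $H/2\le x_1\le1-H/2$, so the right-hand side is at most $C\delta Hs(x)$. Thus $Ts\ge(1-C\delta H)s$ on $\mathcal B$, and the Collatz–Wielandt formula gives
$$\operatorname{spr}T\ge1-C\delta H .$$
The factor $\delta H$ in (4.2) is therefore optimal, already for the synchronous schedule.

### 6.2. The criterion of Chazan and Miranker can fail

Consider the Laplacian on the unit square, with tensor product elements of degree eight and equispaced Lagrange nodes on a uniform mesh. Take the two halves of the square as cores, and let
$$D_1=(0,\tfrac{17}{32})\times(0,1),\qquad D_2=(\tfrac{15}{32},1)\times(0,1).$$
The mesh resolves these sets, and $I_i$ consists of the nodes in $D_i$. Theorem 4.3 applies for all small $h$.

**Proposition 6.1.** *For all small $h$ we have $\operatorname{spr}|T|>1$.*

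*Proof.* The principal submatrix of $T$ on the two interface lines is
$$\begin{pmatrix}0&G_h\\G_h&0\end{pmatrix},$$
where $G_h$ maps data on $x_1=17/32$ to the values of its discrete harmonic extension on $x_1=15/32$. Let $S_h$ be the diagonal matrix of the signs of the integrals of the univariate basis functions. Then
$$\operatorname{spr}|T|\ge\operatorname{spr}|G_h|\ge\operatorname{spr}(G_hS_h).$$
We regard $G_h$ and $S_h$ as operators on $L^2(0,1)$ that vanish on the orthogonal complement of the univariate finite element space.

By separation of variables, $G_h$ is diagonal in the basis of discrete Dirichlet eigenfunctions, whose eigenvalues satisfy $\pi^2m^2\le\mu_{m,h}\lesssim h^{-2}$. The corresponding eigenvalue of $G_h$ is $\psi(15/32)$, where $\psi$ is the Galerkin solution of
$$-\psi''+\mu_{m,h}\psi=0,\qquad\psi(0)=0,\quad\psi(17/32)=1 .$$
Comparison with a piecewise linear ramp shows that the energy of $\psi$ is at most $C\mu_{m,h}^{1/2}$, so $\|\psi\|_{L^2}^2\lesssim1/m$. Testing with $\zeta^2\odot\psi$ as in Lemma 3.2, and using $\mu_{m,h}h^2\lesssim1$, gives $|\psi|_{1,(0,1/2)}^2\lesssim1/m$. Hence $|\psi(15/32)|^2\lesssim1/m$, uniformly in $h$.

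For fixed $m$, the eigenpairs and the solutions $\psi$ converge. It follows that $G_h$ converges in norm to the positive compact operator $G$ with eigenfunctions $\sin m\pi x_2$ and eigenvalues
$$\lambda_m=\frac{\sinh(15m\pi/32)}{\sinh(17m\pi/32)} .$$
In particular $\lambda_1>0.8$.

The weights of the nine-point Newton–Cotes rule are
$$\tfrac1{28350}(989,\ 5888,\ -928,\ 10496,\ -4540,\ 10496,\ -928,\ 5888,\ 989).$$
The operators $S_h$ are uniformly bounded. Testing with smooth functions shows that they converge weakly to $\theta\,\mathrm{Id}$, where $\theta=41142/28350>1.45$ is the sum of the absolute values of the weights.

Taking square roots of the moduli of the eigenvalues, we can write $G_h=G_h'G_h''$ with both factors converging in norm to $G^{1/2}$. By compactness, $G_h''S_hG_h'\to\theta G$ in norm. This operator has the same nonzero eigenvalues as $G_hS_h$. Therefore $\liminf\operatorname{spr}(G_hS_h)\ge\theta\lambda_1>1.16$. ∎

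Consequently, $T$ is not a contraction in any weighted maximum norm of the degrees of freedom. By [8], the iteration fails to converge for some schedule in which single entries are delayed independently. This is why (4.1) treats each message as a whole.

### 6.3. The overlap threshold must depend on the coefficient

Consider linear elements and a scalar coefficient. Let $K_0$ be an obtuse triangle with vertices $y_1,y_2,y_3$. Suppose that there are three pairwise disjoint connected unions of closed triangles $W_k\ni y_k$ with two properties. All nodes of $W_k$ belong to $J_k$, and for each $i\in\{1,2,3\}\setminus\{k\}$ some node of $W_k$ lies outside $I_i$.

Such a configuration exists under Assumption 4.1 for any prescribed number of overlap layers. Take a uniform mesh of right triangles, and four rectangular cores meeting at the barycenter of $K_0$. Let $W_k$ consist of the triangles crossed by the outward prolongation of the median through $y_k$, up to a distance $C\delta$. These three segments lie in different cores. After enlarging $h$ by a fixed factor, the nodes of $W_k$ may be assigned to $J_k$. Finally, shear the whole configuration so that $K_0$ becomes obtuse.

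**Proposition 6.2.** *Let the coefficient be $1/t$ on the sets $W_k$, $1$ on $K_0$, and $t$ elsewhere. Then $\operatorname{spr}T>1$ for small $t>0$.*

*Proof.* As $t\to0$, the function $\mathcal H_ig$ converges to the result of three successive minimizations. One first minimizes the energy on $\bigcup_kW_k$, then the energy on $K_0$, and then the remaining energy. Indeed, in a basis adapted to the successive kernels, the rescaled normal equations converge to an invertible block triangular system.

The first two minimizations determine the values on $\bigcup_kW_k$, using only the values of $g$ on that set. Suppose that $g$ equals a constant $c_k$ on each $W_k$. Then the limit of $\mathcal H_ig$ equals $c_k$ on $W_k$ for $k\ne i$. On $W_i$ it equals the constant that minimizes the energy on $K_0$.

The limit of $T$ therefore has among its eigenvalues those of the Jacobi matrix $\mathrm{Id}-\operatorname{diag}(\mathbb K)^{-1}\mathbb K$, where $\mathbb K$ is the element matrix of $K_0$. Write $-w_{kl}$ for the off-diagonal entries of $\mathbb K$. Since $K_0$ is obtuse, exactly one $w_{kl}$ is negative, and
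$$\det\big(2\operatorname{diag}\mathbb K-\mathbb K\big)=4w_{12}w_{13}w_{23}<0 .$$
Thus the Jacobi matrix has an eigenvalue less than $-1$. The conclusion follows from the continuity of eigenvalues. ∎

A single obtuse triangle is thus enough to rule out an overlap threshold valid for all coefficients.

## References

[1] N. E. Aguilera and L. A. Caffarelli, Regularity results for discrete solutions of second order elliptic problems in the finite element method, *Calcolo* 23 (1986).

[2] M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, *Comm. Pure Appl. Math.* 40 (1987).

[3] H. Avron, A. Druinsky and A. Gupta, Revisiting asynchronous linear solvers: provable convergence rate through randomization, *J. ACM* 62 (2015).

[4] S. Bertoluzza, M. Pennacchio and D. Prada, FETI-DP for the three dimensional virtual element method, *SIAM J. Numer. Anal.* 58 (2020), 1556–1591.

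[5] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*, Prentice Hall, 1989.

[6] S. C. Brenner, Q. Guan and L.-Y. Sung, Some estimates for virtual element methods, *Comput. Methods Appl. Math.* 17 (2017).

[7] X.-C. Cai and M. Sarkis, A restricted additive Schwarz preconditioner for general sparse linear systems, *SIAM J. Sci. Comput.* 21 (1999).

[8] D. Chazan and W. Miranker, Chaotic relaxation, *Linear Algebra Appl.* 2 (1969).

[9] L. Chen and J. Huang, Some error analysis on virtual element methods, *Calcolo* 55 (2018).

[10] D. De Silva and O. Savin, A short proof of boundary Harnack principle, *J. Differential Equations* 269 (2020).

[11] L. Diening, T. Scharle and E. Süli, Uniform Hölder-norm bounds for finite element approximations of second-order elliptic equations, *IMA J. Numer. Anal.* 41 (2021).

[12] A. Drăgănescu, T. F. Dupont and L. R. Scott, Failure of the discrete maximum principle for an elliptic finite element problem, *Math. Comp.* 74 (2005).

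[13] A. Frommer, H. Schwandt and D. B. Szyld, Asynchronous weighted additive Schwarz methods, *Electron. Trans. Numer. Anal.* 5 (1997).

[14] A. Frommer and D. B. Szyld, On asynchronous iterations, *J. Comput. Appl. Math.* 123 (2000).

[15] A. Frommer and D. B. Szyld, An algebraic convergence theory for restricted additive Schwarz methods using weighted max norms, *SIAM J. Numer. Anal.* 39 (2001).

[16] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[17] C. Glusa, E. G. Boman, E. Chow, S. Rajamanickam and D. B. Szyld, Scalable asynchronous domain decomposition solvers, *SIAM J. Sci. Comput.* 42 (2020).

[18] O. A. Krzysik, B. S. Southworth and H. Al Daas, Two-level convergence of algebraic multigrid with overlapping smoothers and spectral coarse grids, arXiv:2606.18404 (2026).

[19] O. A. Ladyzhenskaya and N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

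[20] D. Leykekhman and B. Li, Weak discrete maximum principle of finite element methods in convex polyhedra, *Math. Comp.* 90 (2021).

[21] D. Leykekhman and M. Pruitt, On the positivity of discrete harmonic functions and the discrete Harnack inequality for piecewise linear finite elements, *Math. Comp.* 86 (2017).

[22] P.-L. Lions, On the Schwarz alternating method II: stochastic interpretation and order properties, in *Domain Decomposition Methods*, SIAM, 1989.

[23] F. Magoulès, D. B. Szyld and C. Venet, Asynchronous optimized Schwarz methods with and without overlap, *Numer. Math.* 137 (2017).

[24] V. Maz'ya, *Sobolev Spaces*, 2nd ed., Springer, 2011.

[25] F. Murat and L. Tartar, H-convergence, in *Topics in the Mathematical Modelling of Composite Materials*, Birkhäuser, 1997.

[26] A. H. Schatz, A weak discrete maximum principle and stability of the finite element method in $L_\infty$ on plane polygonal domains. I, *Math. Comp.* 34 (1980).

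[27] P. Spitéri, J.-C. Miellou and D. El Baz, Parallel asynchronous Schwarz and multisplitting methods for a nonlinear diffusion problem, *Numer. Algorithms* 33 (2003).

[28] X.-C. Tai and P. Tseng, Convergence rate analysis of an asynchronous space decomposition method for convex minimization, *Math. Comp.* 71 (2002).
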